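\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}

\title[The domain of convergence of Bessel functions]
{The domain of convergence of Bessel functions for root systems as the rank tends to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal complex domain on which Bessel functions of type $A_{n-1}$ and type $B_n$, with positive multiplicity and a fixed number of non-zero arguments, converge along a Vershik-Kerov sequence as $n\to\infty$. It is a product of planar domains bounded by curves of Szeg\H{o} type, and it extends the tubes obtained by Assiotis and Najnudel and by Brennecken and R\"osler. The spectral parameters are allowed to be complex. Inside the domain we obtain product formulas with error $O(1/n)$, for the Bessel functions as well as for the non-symmetric Dunkl kernels. Outside, the Bessel functions grow exponentially, and we identify the rate as the value of an optimal matching problem.
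\end{abstract}

\maketitle

\section{Introduction}

Since the work of Vershik and Kerov \cite{VK82}, spherical functions of infinite-dimensional groups have been studied as limits of spherical functions of finite rank. For infinite Hermitian matrices, the positive definite spherical functions were classified by Pickrell \cite{Pi91}, and Olshanski and Vershik \cite{OV96} described the sequences of spectral parameters which produce them. Okounkov and Olshanski \cite{OO98} treated the analogous problem for Jack polynomials.

The Bessel functions of Dunkl theory interpolate the spherical functions of flat symmetric spaces with respect to a multiplicity parameter $k>0$. Consider $J_{A_{n-1}}(\lambda(n),z)$, where $\lambda(n)\in\R^n$ and only the first $r$ entries of $z$ are non-zero. Assiotis and Najnudel \cite{AN21} proved that these functions converge for imaginary $z$ precisely if $(\lambda(n))$ is a Vershik-Kerov sequence, and that the convergence then extends to the tube
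\begin{equation}\label{tube}
\Bigl\{z\in\C^r: |\re z_j|<\frac1{r\|\alpha\|_\infty}\ \text{ for all } j\Bigr\}.
\end{equation}
Here $\alpha=(\alpha_l)$ lists the limits of the extreme entries of $\lambda(n)/(kn)$. Brennecken and R\"osler \cite[Theorem 3.6]{BR24} gave a proof based on Jack polynomials. They removed the factor $r$ for non-negative $\lambda(n)$, and they obtained a corresponding theorem, with convergence in a tube, for type $B$ \cite[Theorem 4.1]{BR24}. (In \cite{BR24} the spectral parameter is written as $i\lambda(n)$, so our domains are rotated by a right angle.)

In this paper we find the exact domain of convergence, for all $k>0$ and all $r$, and we do so for complex spectral parameters. To state the result in type $A$, put $N=kn$, let $\lambda(n)\in\C^n$, and assume that the polynomials
$$\chi_n(z)=\prod_{l=1}^n\Bigl(1-\frac{\lambda(n)_l}{N}\,z\Bigr)$$
converge locally uniformly on $\C$ to a function $\chi$. For real $\lambda(n)$ this is the Vershik-Kerov condition. Let $\alpha_l$ be the reciprocals of the zeros of $\chi$, and put
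$$\Sigma=\{w\in\C:\re w\ge1,\ |w|\le e^{\re w-1}\},\qquad D=\{z\in\C:\alpha_lz\notin\Sigma\text{ for all }l\}.$$
We prove that
$$J_{A_{n-1}}(\lambda(n),z)=\prod_{j=1}^r\chi_n(z_j)^{-k}+O(1/n)$$
locally uniformly on $D^r$, together with a similar formula for the Dunkl kernel. The domain cannot be enlarged, because
\begin{equation}\label{introrate}
\frac1N\log|J_{A_{n-1}}(\lambda(n),z)|\longrightarrow\max_\sigma\sum_{(j,l)\in\sigma}h(\alpha_lz_j)\quad\text{in }L^1_{\rm loc}(\C^r).
\end{equation}
Here $h(w)=\re w-1-\log|w|$ on $\Sigma$, $h=0$ elsewhere, and $\sigma$ runs through the partial matchings between the arguments and the $\alpha_l$. These statements form Theorem \ref{mainA}. For real $\lambda(n)$, the set $D^r$ contains the tube \eqref{tube} without the factor $r$. It is larger still if $\alpha\ne0$, since $D$ then contains points of arbitrarily large real part of either sign. Theorem \ref{mainB} is the counterpart in type $B$. There the region $\Sigma$ depends on the relative size of the two multiplicities, although the limit function does not.

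The boundary of $\Sigma$ is the unbounded part of the curve $|we^{1-w}|=1$, which Szeg\H{o} \cite{Sz24} found in his study of the exponential series. Indeed, for $k=r=1$ and $\lambda(n)=(n,0,\dots,0)$ the Bessel function is a normalized remainder of that series. For real data and $k=\frac12,1$, the right side of \eqref{introrate} corresponds to a degenerate bulk in the formulas for spherical integrals due to Guionnet and Ma\"ida \cite{GM05} and to Guionnet and Husson \cite{GH22}; see \cite{BG11} for rectangular integrals with $r=1$. Contour integrals for general $k$ were used by Cuenca \cite{Cu21}, and Yao \cite{Ya25} studied the asymptotics of the Taylor coefficients in several regimes.

For complex data, both the positive integral representation and the positivity of the Jack series lose an exponential factor. We work instead with the first order system satisfied by the Dunkl kernel, in both of its variables. A maximum principle in the argument selects a matching. We then move the matched spectral parameters along a path on which this matching is dominant, until the crude bound by absolute values becomes sharp. The use of this system goes back to de Jeu \cite{dJ93} and to R\"osler and de Jeu \cite{RJ02}, and the dominance argument is in the spirit of Levinson \cite{Le48}.

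\section{Bessel functions of type $A$ and type $B$}\label{prelim}

We refer to \cite{Ro03} for the basic facts of Dunkl theory. Let $R\subset\R^n$ be a root system with Weyl group $W$ and multiplicities $k_\beta\ge0$. The Dunkl kernel $E$ is the entire function on $\C^n\times\C^n$ with $E(\lambda,0)=1$ and
\begin{equation}\label{dunkl}
T_\xi E(\lambda,\cdot)=\langle\lambda,\xi\rangle E(\lambda,\cdot),\qquad
T_\xi=\partial_\xi+\sum_{\beta\in R_+}k_\beta\langle\beta,\xi\rangle\frac{1-s_\beta}{\langle\beta,\cdot\rangle}.
\end{equation}
It satisfies $E(\lambda,z)=E(z,\lambda)=E(g\lambda,gz)$ for $g\in W$. The Bessel function is $J(\lambda,z)=|W|^{-1}\sum_gE(g\lambda,z)$.

Throughout, $k>0$ and $r\in\mathbb N$ are fixed, $N=kn$, and $z\in\C^r$ is identified with $(z,0,\dots,0)\in\C^n$. In type $A_{n-1}$ the multiplicity is $k$. In type $B_n$ it is $k$ on the roots $\pm e_i\pm e_j$ and $k_n'\ge0$ on the roots $\pm e_i$. We use the normalized variables
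$$\begin{array}{llll}
\text{type }A:& a=\lambda/N,& x=z,& M=\infty,\\[2pt]
\text{type }B:& a=\lambda^2/(4NM),& x=z^2,& M=k_n'+k(n-1)+\tfrac12,
\end{array}$$
with squares taken componentwise, and we write $w_{jl}=a_lx_j$. We assume that $\tau_n=N/M$ has a limit $\tau$. Then $\tau\in[0,1]$, and $\tau=0$ in type $A$. Constants $c,C>0$ do not depend on $n$. A sequence of functions is \emph{subexponential} if it is bounded by $e^{o(N)}$ on each compact set.

In both types, \emph{the Taylor coefficients of $E$ are non-negative}. Indeed, the part $E_d$ of degree $d\geq 1$ in $z$ satisfies $\bigl(d+\sum_\beta k_\beta(1-s_\beta)\bigr)E_d=\langle\lambda,z\rangle E_{d-1}$. Each of the operators $s_{e_i-e_j}$, $\frac12(s_{e_i-e_j}+s_{e_i+e_j})$ and $\frac12(1+s_{e_i})$ maps a monomial to a monomial or to zero. So the operator on the left is inverted by a Neumann series with non-negative matrix entries.

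Let $P_\kappa$ be the monic Jack polynomials of index $1/k$. Their monomial coefficients are non-negative \cite{KS97}, and they satisfy the Cauchy identity \cite[VI.10]{Ma95}
\begin{equation}\label{cauchy}
\sum_\kappa b_\kappa P_\kappa(a)P_\kappa(x)=\prod_{j,l}(1-a_lx_j)^{-k},\qquad
b_\kappa=\prod_{s\in\kappa}\frac{{\rm arm}(s)+k\,{\rm leg}(s)+k}{{\rm arm}(s)+k\,{\rm leg}(s)+1}.
\end{equation}
The sum runs over partitions with at most $r$ parts, and for these $\log b_\kappa=O(\log(2+|\kappa|))$. The Jack expansions of the Bessel functions, see \cite[Proposition 3.5 and Section 4]{BR24}, take the common form
\begin{equation}\label{jack}
\begin{split}
J(\lambda,z)&=\sum_\kappa t_\kappa b_\kappa P_\kappa(a)P_\kappa(x),\\
t_\kappa^{-1}&=\prod_{j=1}^r\prod_{i=0}^{\kappa_j-1}\Bigl(1+\frac{i-k(j-1)}N\Bigr)\Bigl(1+\frac{i-k(j-1)}M\Bigr).
\end{split}
\end{equation}

We next introduce the regions which govern the asymptotics. For $\re\theta>-1$ put
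$$Q(\theta)=(1+\theta)(1+\tau\theta),\qquad \varphi(\theta)=\int_0^\theta\frac{sQ'(s)}{Q(s)}\,ds.$$
The polynomial $Q$ is injective on this half plane. Define
$$\Sigma=\Sigma_\tau=\{Q(\theta):\re\theta\ge0,\ \re\varphi(\theta)\ge0\},$$
and let $h(Q(\theta))=\re\varphi(\theta)$ for these $\theta$, and $h=0$ off $\Sigma$. For $\tau=0$ this agrees with the definitions in the introduction.

\begin{lemma}\label{szego}
The function $h$ is locally Lipschitz and vanishes on the unit disc, and $\re\varphi(\theta)\le h(Q(\theta))$ for $\re\theta\ge0$. The set $\{h>0\}$ is dense and of full measure in the closed set $\Sigma$, and on it $dh=\re(\theta\,dw/w)$, where $Q(\theta)=w$ and $\re\theta>0$. Moreover, $t\Sigma\subset\Sigma$ for $t\ge1$, and $h(te^{i\psi})$ is non-decreasing in $t\ge0$ and non-increasing in $|\psi|\in[0,\pi]$. For $w>0$,
$$h(w)=\max_{\theta\ge0}\int_0^\theta\log\frac w{Q(s)}\,ds.$$
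\end{lemma}

\begin{proof}
Let $\re\theta\ge0$ and $\theta\ne0$. Then $|Q(\theta)|>1$, and $\varphi'(\theta)=2-\frac1{1+\theta}-\frac1{1+\tau\theta}$ has positive real part. Both $\im\varphi'(\theta)$ and $\im Q(\theta)$ have the sign of $\im\theta$. Hence $\re\varphi$ is strictly increasing in $\re\theta$ and strictly decreasing in $|\im\theta|$. In particular it is negative on $i\R\setminus\{0\}$, so $h$ is the extension by zero of $\max(\re\varphi,0)\circ Q^{-1}$. The remaining statements follow from $d\varphi=\theta\,dQ/Q$.
\end{proof}

A \emph{matching} is a set $\sigma$ of pairs $(j,l)$ with $1\le j\le r$ and $l\in\mathbb N$, in which no $j$ and no $l$ occurs twice. We call $j$ a position and $l$ a label. For $a$ in the space $c_0$ of null sequences and $x\in\C^r$, put
$$h_\sigma(a,x)=\sum_{(j,l)\in\sigma}h(a_lx_j),\qquad H(a,x)=\max_\sigma h_\sigma(a,x).$$
Locally only finitely many labels contribute, so $H$ is continuous on $c_0\times\C^r$. The function $s\mapsto h(e^s)$ is convex and non-decreasing. For non-negative data, the maximum is therefore attained by pairing the entries of $a$ and $x$ in decreasing order. We regard $\C^n$ as a subspace of $c_0$. If $a(n)\in\C^n$ converges in $c_0$, then $\sum_l|a(n)_l|^p=o(n)$ for each $p>0$.

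\begin{lemma}\label{positive}
Let $a(n)\to\alpha$ in $c_0$ and $x(n)\to x$, all entries being non-negative. Then the corresponding values of $J$ satisfy $N^{-1}\log J\to H(\alpha,x)$.
\end{lemma}

\begin{proof}
We may assume that all entries are in decreasing order. For fixed $w_j>0$ and $|\kappa|=O(N)$, Riemann sums give
$$\frac1N\log\Bigl(t_\kappa\prod_jw_j^{\kappa_j}\Bigr)=\sum_j\int_0^{\kappa_j/N}\log\frac{w_j}{Q(s)}\,ds+o(1),$$
and the left side is negative if $|\kappa|/N$ is large. For the lower bound, keep only the term $\kappa_j=\lfloor N\theta_j\rfloor$ of \eqref{jack}, where $\theta_j\ge0$ and $Q(\theta_j)=\max(1,\alpha_jx_j)$, and use $P_\kappa(a)P_\kappa(x)\ge a^\kappa x^\kappa$.

For the upper bound let $\epsilon>0$ and $y_l=a_l/(a_l+\epsilon)$. All exponents occurring in $P_\kappa$ are dominated by $\kappa$. Hence $P_\kappa(a)\le(a+\epsilon)^\kappa P_\kappa(y)$ and $P_\kappa(x)\le(x+\epsilon)^\kappa P_\kappa(1,\dots,1)$. By \eqref{cauchy},
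$$J\le\prod_l(1+a_l/\epsilon)^{kr}\cdot\sup_\kappa\,t_\kappa\prod_j\bigl((a_j+\epsilon)(x_j+\epsilon)\bigr)^{\kappa_j}.$$
The first product is $e^{o(N)}$. Now apply Lemma \ref{szego} and let $\epsilon\to0$.
\end{proof}

We shall use two tools from complex analysis. The first is the two-constants theorem, applied in one variable at a time and then along chains of polydiscs.

\begin{lemma}\label{small}
Let $(f_n)$ be a subexponential sequence of holomorphic functions on a connected open set $\Omega\subset\C^d$. If $f_n=O(e^{-cN})$ on a product of $d$ non-degenerate line segments in $\Omega$, then $f_n=O(e^{-c'N})$ on each compact $K\subset\Omega$, with $c'=c'(K)>0$.
\end{lemma}

Let $W_r$ be the symmetric or the hyperoctahedral group acting on $\C^r$, and let $\Omega\subset\C^r$ be open and invariant. We say that an operator $\LL$ is \emph{of first order} if it is a linear combination of partial derivatives, elements of $W_r$ and divided differences $(1-s_\beta)/\langle\beta,\cdot\rangle$, with holomorphic and possibly matrix-valued coefficients. The coefficients may depend on $n$ and on further parameters, provided that they are locally uniformly bounded on $\Omega$.

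\begin{lemma}\label{neumann}
Let $\LL$ be of first order and $K\subset\Omega$ compact. There is a compact $K'\subset\Omega$ such that the following hold for holomorphic functions on $\Omega$, with supremum norms.
\begin{enumerate}
\item[\rm(1)] $\|\LL^pf\|_K\le(Cp)^p\|f\|_{K'}$ for all $p\ge1$.
\item[\rm(2)] If $(f_n)$ is subexponential and $f_n=g_n+N^{-1}\LL f_n$, then for large $n$,
$$\|f_n-g_n\|_K\le CN^{-1}\|g_n\|_{K'}+e^{-cN}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K$ is invariant. Let $K_t$ be its closed $t$-neighborhood. Cauchy's estimates give $\|\LL f\|_{K_t}\le C\epsilon^{-1}\|f\|_{K_{t+\epsilon}}$ for small $t,\epsilon$. For a divided difference this is trivial if $|z-s_\beta z|\ge\epsilon/2$, and otherwise it follows by integration along the segment from $z$ to $s_\beta z$. Taking $p$ steps of equal size proves (1). For (2), iterate the equation $\lfloor\delta N\rfloor$ times with $\delta$ small. The remainder is at most $(C\delta)^{\lfloor\delta N\rfloor}e^{o(N)}$, and $\sum_{1\le p\le\delta N}(Cp/N)^p=O(1/N)$.
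\end{proof}

\section{The type $A$ case}\label{typeA}

We begin with the sequences of spectral parameters to be considered.

\begin{definition}\label{VK}
A sequence $a(n)\in\C^n$ is a \emph{complex Vershik-Kerov sequence} (complex VK sequence) if the polynomials $\chi_n(x)=\prod_l(1-a(n)_lx)$ converge locally uniformly on $\C$. We denote the limit by $\chi$. We let $\alpha\in c_0$ be a list of the reciprocals of its zeros, with multiplicities and padded with zeros if necessary, and we put
$$D=\{x\in\C:\alpha_lx\notin\Sigma\text{ for all }l\}.$$
\end{definition}

The set $D$ is open and star-shaped with respect to $0$, and $\chi$ has no zero in it. Powers of $\chi$ and $\chi_n$ are taken with value $1$ at $0$. Every entire function with $\chi(0)=1$ occurs, as its Taylor polynomials show. By Hurwitz's theorem, each subsequence has a further subsequence along which $a(n)$, arranged by decreasing modulus, converges in $c_0$ to an enumeration of $\alpha$.

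If $a(n)$ is real, then $|\chi_n(x)|\le\exp(|p_1x|+p_2|x|^2/2)$, where $p_m=\sum_la(n)_l^m$. In this case Definition \ref{VK} just says that all power sums converge, which is condition (5) of \cite[Theorem 3.6]{BR24}. This form of the Vershik-Kerov condition is classical in the theory of Laguerre-P\'olya functions, see \cite{As22}. Our main result is the following.

\begin{theorem}\label{mainA}
Let $k>0$ and $r\in\mathbb N$, and let $\lambda(n)\in\C^n$ be such that $a(n)=\lambda(n)/(kn)$ is a complex VK sequence.
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] Locally uniformly for $z\in D^r$,
\begin{align*}
J_{A_{n-1}}(\lambda(n),z)&=\prod_{j=1}^r\chi_n(z_j)^{-k}+O(1/n),\\
E_{A_{n-1}}(\lambda(n),z)&=\prod_{j=1}^r\frac{\chi_n(z_j)^{-k}}{1-a(n)_jz_j}+O(1/n).
\end{align*}
In particular, the Bessel functions converge on $D^r$ to $\prod_j\chi(z_j)^{-k}$.
\item[\rm(2)] $(kn)^{-1}\log|J_{A_{n-1}}(\lambda(n),\cdot)|\to H(\alpha,\cdot)$ in $L^1_{\rm loc}(\C^r)$.
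\item[\rm(3)] No subsequence of the Bessel functions is bounded in a neighborhood of a point of $\C^r\setminus D^r$. The sequence is unbounded at almost every such point.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) For real $\lambda(n)$, the theorem covers all sequences for which there is a limit in the sense of \cite{AN21,BR24}. The domain then depends only on the largest positive and the smallest negative $\alpha_l$.

(2) The order of the error is optimal. For $r=1$, the coefficient of $z^2$ in $J-\chi_n^{-k}$ is $-(k^2p_1^2+kp_2)/(2N+2)$.

(3) For complex $\lambda(n)$ the VK condition is a hypothesis, and we do not claim that it is necessary for convergence near $0$. It cannot be replaced by convergence of $\chi_n$ near $0$. If $a(n)$ consists of the $n$-th roots of unity, then $\chi_n\to1$ in the unit disc, whereas $J(\lambda(n),z)\ge k\,(kz/(k+1))^n$ for $r=1$ and $z>0$.
\end{remarks}

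We divide the proof into an upper bound, the convergence statement and a lower bound. We keep the symbols $x$, $Q$ and $\varphi$, so that the arguments can be used again in Section \ref{typeB}.

For $\pi\in S_n$ put $e_\pi=E((\lambda_{\pi(1)},\dots,\lambda_{\pi(n)}),z)$. For a matching $\sigma$ with labels at most $n$, let $E_\sigma$ be the mean of $e_\pi$ over all $\pi$ with $\pi(j)=l$ for $(j,l)\in\sigma$. Thus $E_\emptyset=J$. For $z\in\C^r$, the function $e_\pi$ depends only on $\pi(1),\dots,\pi(r)$, and we put
$$\|E\|=\max_\sigma|E_\sigma|=\max_\pi|e_\pi|.$$
As the Taylor coefficients of $E$ are non-negative, $\|E\|\le n^rJ(|\lambda|,|z|)$, with absolute values taken componentwise. Lemma \ref{positive} therefore gives
\begin{equation}\label{major}
\limsup N^{-1}\log\|E\|\le H(|\alpha|,|x|)\quad\text{if }a(n)\to\alpha\text{ in }c_0\text{ and }x(n)\to x.
\end{equation}

Let the position $j\le r$ and the label $l$ be unmatched in $\rho$, and put $\sigma=\rho\cup\{(j,l)\}$. Summing over all positions $i\le n$ which are unmatched in $\rho$, including $i=j$, we have
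\begin{equation}\label{average}
\sum_is_{ij}E_\sigma=(n-|\rho|)E_\rho.
\end{equation}
Multiply the equation $T_jE_\sigma=\lambda_lE_\sigma$ by $z_j$ and restrict it to $\C^r$. With \eqref{average} we obtain
\begin{equation}\label{exact}
(1-a_lx_j+N^{-1}\LL)E_\sigma=(1-|\rho|/n)E_\rho.
\end{equation}
Here $\LL=x_jT_j^{(r)}-k(r-1)+k\sum_is_{ij}$, where $T_j^{(r)}$ is the Dunkl operator in $r$ variables and the sum is over the positions $i\le r$ unmatched in $\sigma$. This operator is of first order, it does not depend on $l$, and its differential part is $x_j\partial_{x_j}$.

We now diagonalize the system to leading order. Put $Z=\{1\}$. Let $a(n)\to\alpha$ in $c_0$, fix $R>1$, and choose $m$ such that $R|a(n)_l|\le\frac12\min_{w\in Z}|w|$ for all $l>m$ and large $n$. We keep $a_l=a(n)_l$ for $l>m$ and regard $a_1,\dots,a_m$ as variables. A point $(a_1,\dots,a_m,x)$ is \emph{regular} if the $a_l$ are distinct and non-zero, the $x_j$ are distinct with $0<|x_j|<R$, and no $w_{jl}$ lies in $Z$. Let $\theta_{jl}=w_{jl}-1$ be the root of $Q(\theta)=w_{jl}$.

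\begin{lemma}\label{diag}
There are holomorphic functions $G_\sigma$ on the set of regular points such that the following hold, uniformly in $\sigma$ and on compact sets. The norm $\|G\|=\max_\sigma|G_\sigma|$ is comparable to $\|E\|$, and
$$x_j\partial_{x_j}G_\sigma=N\theta G_\sigma+o(N)\|G\|,$$
where $\theta=\theta_{jl}$ if $(j,l)\in\sigma$, and $\theta=0$ if $j$ is unmatched. For $l\le m$ and $|a_l|\ge1/R$ the same formula holds for $a_l\partial_{a_l}G_\sigma$, with $\theta=0$ if $l$ is unmatched.
\end{lemma}

\begin{proof}
By \eqref{dunkl} and the symmetry of $E$, we have for $l=\pi(j)$
\begin{align*}
x_j\partial_{x_j}e_\pi&=Nw_{jl}e_\pi-k\sum_{i\ne j}\Bigl(1+\frac{x_i}{x_j-x_i}\Bigr)(e_\pi-e_{\pi(i\,j)}),\\
a_l\partial_{a_l}e_\pi&=Nw_{jl}e_\pi-k\sum_{i\ne l}\Bigl(1+\frac{a_i}{a_l-a_i}\Bigr)(e_\pi-e_{(i\,l)\pi}).
\end{align*}
The fractions contribute $o(N)\|E\|$, because $x_i=0$ for $i>r$ and $\sum_i|a_i|=o(n)$. Now average over the $\pi$ which extend $\sigma$. If $j$ (respectively $l$) is unmatched, then the mean of $|w_{jl}|$ is $o(1)$, and all but at most $r$ of the differences average to zero. So the derivative of $E_\sigma$ is $o(N)\|E\|$. If $(j,l)\in\sigma$, then \eqref{average} and its analogue for labels show that both derivatives of $E_\sigma$ are equal to
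$$N\bigl(\theta_{jl}E_\sigma+E_{\sigma\setminus\{(j,l)\}}\bigr)+o(N)\|E\|.$$
Hence we may take $G_\sigma=\sum_{\rho\subset\sigma}E_\rho\prod_{(j,l)\in\sigma\setminus\rho}\theta_{jl}^{-1}$. The coefficients and their derivatives are bounded, and the inverse transformation is obtained by replacing $\theta_{jl}^{-1}$ with $-\theta_{jl}^{-1}$.
\end{proof}

The next lemma provides a path on which a given matching dominates all others. It holds for every $\tau\in[0,1]$.

\begin{lemma}\label{path}
Let $x_1,\dots,x_r$ be distinct with $|x_1|\ge\dots\ge|x_r|>0$. Let $s\le r$ and $\re\theta_l>0$ for $1\le l\le s$. There are $v_1,\dots,v_s,\delta>0$ such that
$$\theta_l(t)=\theta_l+v_lt,\qquad a_l(t)=Q(\theta_l(t))/x_l\qquad(t\ge0)$$
have the following properties.
\begin{enumerate}
\item[\rm(1)] For each $l\le s$ let $\theta_l'$ be either $0$ or a root of $Q(\theta)=a_l(t)x_{j(l)}$, where the positions $j(l)$ are distinct. Unless $\theta_l'=\theta_l(t)$ for all $l$, we have
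$$\re\sum_l(\theta_l'-\theta_l(t))\,\dot a_l(t)/a_l(t)\le-\delta.$$
\item[\rm(2)] $\re(\dot a_l/a_l)>0$, $|a_l(t)|\to\infty$ and $\lim_{t\to\infty}|a_l(t)/a_{l+1}(t)|>1$.
\item[\rm(3)] $h(|a_l(t)x_l|)-\re\varphi(\theta_l(t))\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta_l(t)$ and $\theta'=\theta_l'$, and put
$$A=\frac{\theta'-\theta}{1+\theta},\qquad B=\frac{\tau(\theta'-\theta)}{1+\tau\theta},\qquad\omega=\frac{Q(\theta')}{Q(\theta)}=(1+A)(1+B).$$
The $l$-th term in (1) is $v_l\re(A+B)$. We have $|B|\le|A|$. The arguments of $1+\theta$ and $1+\tau\theta$ have the same sign and stay away from $\pm\pi/2$, so $\re(A\bar B)\ge c|AB|$, with $c>0$ independent of $t$ and $v_l$. Since $|\omega|=|(1+A)(1+\bar B)|$,
\begin{equation}\label{omega}
2\re(A+B)=|\omega|^2-1-2\re(A\bar B)-|A+\bar B+A\bar B|^2.
\end{equation}
In particular, each term in (1) is at most $v_l|x_1/x_r|^2$.

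Let $l$ be the first index with $\theta_l'\ne\theta_l(t)$. The earlier terms vanish, and the earlier labels occupy the positions $1,\dots,l-1$. There are three cases: $\omega=1/Q(\theta)$; or $\omega=x_j/x_l$ with $j>l$; or $\tau>0$ and $\theta'=-1-1/\tau-\theta$, so that $\omega=1$ and $|A|\ge2$. In each case $|\omega|\le1$, and $|A|$ is bounded below uniformly in $t$ and $v_l$. It follows that $\re(A+B)\le-\delta_0$ with a uniform $\delta_0>0$. For otherwise \eqref{omega} would give a sequence with $AB\to0$ and $A+\bar B+A\bar B\to0$, and hence $A\to0$. If the ratios $v_{l+1}/v_l$ are small enough, we obtain (1) and (2).

For $\theta=p+iq$ we have $Q(p)\le|Q(\theta)|\le Q(p+q^2/(2+2p))$. Moreover $|\varphi'|\le2$, and $\im\varphi'\to0$ as the real part tends to infinity in a horizontal strip. This proves (3).
\end{proof}

\begin{proposition}\label{upper}
If $a(n)\to\alpha$ in $c_0$ and $x(n)\to x$, then
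$$\limsup N^{-1}\log\|E\|\le H(\alpha,x).$$
\end{proposition}

By compactness, this bound is locally uniform in $x$ and in any finite number of entries of $a$.

\begin{proof}
Choose $R>\max(1,\|\alpha\|_\infty,\|x\|_\infty)$ and $m$ as above. The functions $u_n=N^{-1}\log\|E\|$ of $(a_1,\dots,a_m,x)$ are plurisubharmonic, and they are locally uniformly bounded above by \eqref{major}. By the sub-mean value inequality, Fatou's lemma and the continuity of $H$, it suffices to prove $\limsup u_n\le H$ at almost every point with $|a_l|,|x_j|<R$. In $H$, the entries with $l>m$ are the $\alpha_l$. So we fix a point $(a,x)$ at which the $a_l$ are distinct and none of the numbers $a_lx_j$ $(l\le m)$ and $x_i/x_j$ $(i\ne j)$ is real. We work along a subsequence which realizes the upper limit.

\smallskip
(i) \emph{Selection of a matching.} Let $0<\epsilon<\min(1/R,|x_1|,\dots,|x_r|)$ and $\eta>0$. The cube
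$$K=\{(t_1x_1,\dots,t_rx_r):\epsilon/|x_j|\le t_j\le1\}$$
consists of regular points. Let $\sigma_n$ and $x^{(n)}\in K$ maximize $|G_\sigma(a,x')|\prod_j|x_j'|^{-\eta N}$ over all $\sigma$ and all $x'\in K$. Then
\begin{equation}\label{penalty}
u_n(a,x)\le u_n(a,x^{(n)})+\eta r\log(R/\epsilon)+o(1).
\end{equation}
We may assume that the maximum is positive. At the maximum point $\|G\|=|G_{\sigma_n}|$, and if $|x_j^{(n)}|>\epsilon$, then $\re(x_j\partial_{x_j}G_{\sigma_n}/G_{\sigma_n})\ge\eta N$. By Lemma \ref{diag}, for large $n$ such a position $j$ belongs to a pair $(j,l)\in\sigma_n$ with $\re\theta_{jl}\ge\eta/2$. Thus $|w_{jl}|\ge1+\eta/2$, which forces $l\le m$, $|a_l|>1/R$ and $|x_j^{(n)}|>1/R$. After passing to a subsequence and renumbering, we have $x^{(n)}\to x^*$ with
$$|x_1^*|\ge\dots\ge|x_s^*|>\epsilon=|x_{s+1}^*|=\dots=|x_r^*|,$$
and all $\sigma_n$ contain $\sigma=\{(1,1),\dots,(s,s)\}$. The roots $\theta_l=\theta_{ll}$, $l\le s$, at the point $(a,x^*)$ have positive real part. We claim that
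\begin{equation}\label{claim}
\limsup u_n(a,x^{(n)})\le\sum_{l\le s}\re\varphi(\theta_l).
\end{equation}
The right side is at most $H(a,x^*)\le H(a,x)$ by Lemma \ref{szego}. So \eqref{claim} and \eqref{penalty} prove the proposition as $\eta\to0$. For $s=0$ the claim follows from \eqref{major}.

\smallskip
(ii) \emph{Propagation.} Let $s\ge1$. We keep $x^{(n)}$ fixed and move $a_1,\dots,a_s$ along the path of Lemma \ref{path} associated with $x^*$, for $0\le t\le T$. The non-regular values of $(a_1,\dots,a_s)$ form finitely many complex hyperplanes. We avoid them by replacing $a_l(t)$ with $a_l(t)+t\zeta_l$, where $\zeta\in\C^s$ is generic and small. For small $\zeta$ and large $n$ we still have $|a_l|>1/R$ and $\re(\dot a_l/a_l)>0$, and Lemma \ref{path}(1) holds with $\delta/2$.

Let $g(t)$ be the maximum of $|G_\rho|$ over $\rho\supset\sigma$, and let $g_1(t)$ be the maximum over all other $\rho$. Put
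$$\mu(t)=\re\sum_{l\le s}\theta_{ll}\,\dot a_l/a_l=\frac d{dt}\sum_{l\le s}\re\varphi(\theta_{ll}).$$
Lemma \ref{diag} gives, for almost all $t$,
$$\dot g\ge N\mu g-o(N)\max(g,g_1),\qquad\dot g_1\le N(\mu-\delta/2)g_1+o(N)\max(g,g_1).$$
Where $g_1\ge g$, we get $\frac d{dt}(g_1-g)\le N\mu(g_1-g)$. As $g_1(0)\le g(0)$, it follows that $g_1\le g$ on $[0,T]$. Therefore
$$N^{-1}\log g(0)\le N^{-1}\log g(T)-\int_0^T\mu\,dt+o(1).$$
For large $T$ we have $|a_1(T)|>\dots>|a_s(T)|>R$. Since $\epsilon R<1$, estimate \eqref{major} bounds $N^{-1}\log g(T)$ by $\sum_{l\le s}h(|a_l(T)x_l^*|)+o(1)$. Letting $n\to\infty$ and then $\zeta\to0$, we find
$$\limsup u_n(a,x^{(n)})\le\sum_{l\le s}\Bigl(\re\varphi(\theta_l)+h(|a_l(T)x_l^*|)-\re\varphi(\theta_l(T))\Bigr).$$
Now let $T\to\infty$ and use Lemma \ref{path}(3). This proves \eqref{claim}.
\end{proof}

On $D^r$ we have $H(\alpha,\cdot)=0$. So for a complex VK sequence, $\|E\|$ is subexponential on $D^r$; note that $\|E\|$ does not depend on the order of the entries of $\lambda$. This weak bound already implies convergence.

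\begin{proposition}\label{conv}
For a complex VK sequence, $J=\prod_j\chi_n(x_j)^{-k}+O(1/n)$ locally uniformly for $x\in D^r$.
\end{proposition}

\begin{proof}
The functions $f_n=\prod_j\chi_n(x_j)^{-k}$ are eventually holomorphic and uniformly bounded on each relatively compact subset of $D^r$. Consider the Cherednik operators
$$Y_j=x_j\partial_{x_j}+k\sum_{i<j}\frac{x_j}{x_j-x_i}(1-s_{ij})+k\sum_{i>j}\frac{x_i}{x_j-x_i}(1-s_{ij})-k(j-1)$$
in $r$ variables. They commute, and a symmetric polynomial in $Y_1,\dots,Y_r$ acts on $P_\kappa$ by its value at $(\kappa_j-k(j-1))_j$, see \cite[Chapter 12]{Fo10}. Put
$$\gamma(y)=\frac{N^y\,\Gamma(N)}{\Gamma(N+y)}\cdot\frac{M^y\,\Gamma(M)}{\Gamma(M+y)}=\sum_{p\ge0}\gamma_py^p,$$
where the second factor is omitted if $M=\infty$. By \eqref{cauchy} and \eqref{jack}, we have the identity of Taylor series
$$J=\prod_{j=1}^r\frac{\gamma(Y_j)}{\gamma(-k(j-1))}\,f_n.$$
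Stirling's formula gives $|\log\gamma(y)|\le C(|y|+|y|^2)/N$ for $|y|\le N/2$. Hence $\gamma_0=1$, $\gamma_1=O(1/N)$, and Cauchy's estimates with radii $\sqrt{pN}/2$ and $N/2$ show that
$$|\gamma_p|\le(C/\sqrt{pN})^p\quad(1\le p\le N),\qquad|\gamma_p|\le e^{CN}(2/N)^p\quad(p\ge0).$$
Let $U\ni0$ be a connected open set which is relatively compact in $D$. Define $\widetilde J$ like $J$, with $\gamma(Y_j)$ replaced by $\sum_{p\le\delta N}\gamma_pY_j^p$. If $\delta$ is small, then $\sum_{2\le p\le\delta N}(C\sqrt{p/N})^p=O(1/N)$. So Lemma \ref{neumann}(1) gives $\widetilde J=f_n+O(1/N)$ on $U^r$.

We now compare $J$ and $\widetilde J$ near $0$. On homogeneous polynomials of degree $d$, equipped with the $\ell^1$-norm of the coefficients, $Y_j$ has norm at most $C(d+1)$. For $d\le\delta'N$ with $\delta'$ small, both $\gamma(Y_j)$ and its truncation therefore have norm at most $e^{CN}$, and their difference has norm at most $e^{CN}(C\delta')^{\delta N}$. The part of degree $d$ of $f_n$ has norm at most $C^{d+1}$. Choosing $\delta'$ small enough, we see that the parts of $J-\widetilde J$ of degree $d\le\delta'N$ have norm $O(e^{-N})$.

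The sequence $J-\widetilde J$ is subexponential on $U^r$. By Cauchy's estimates, the sum of its parts of higher degree is at most $2^{-\delta'N}e^{o(N)}$ on a small polydisc. So $J-\widetilde J$ is exponentially small near $0$. By Lemma \ref{small}, it is exponentially small on each compact subset of $U^r$.
\end{proof}

It remains to show that the upper bound is attained by the Bessel function itself, that is, to exclude cancellations.

\begin{proposition}\label{lower}
Let $a(n)\to\alpha$ in $c_0$, with $|a(n)_1|\ge|a(n)_2|\ge\cdots$. Then $N^{-1}\log|J|\to H$ in $L^1_{\rm loc}$, as functions of $z\in\C^r$.
\end{proposition}

\begin{proof}
The functions $N^{-1}\log|J|$ are plurisubharmonic, locally uniformly bounded above, and zero at $0$. They are therefore relatively compact in $L^1_{\rm loc}$, and every plurisubharmonic limit $u$ satisfies $u\le H$ by Proposition \ref{upper}. Suppose that $u\ne H$ for some subsequence. By Hartogs' lemma, $J=O(e^{N(H-c)})$ along this subsequence on some ball $O$; see \cite[Theorems 3.2.12 and 3.2.13]{Ho94} for both facts.

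We shrink $O$ so that its images under $W_r$ are disjoint, no coordinate vanishes on it, and $H=h_\sigma$ on $O$ for one matching $\sigma$ whose terms are all positive. On $\Omega=W_rO$ we then have $H=\re\Phi$, where $\Phi$ is holomorphic and invariant, and $\vartheta_j=x_j\partial_{x_j}\Phi$ satisfies $\re\vartheta_j\ge0$. Choose $m\ge0$ such that $\alpha_1,\dots,\alpha_m\ne0$ and $|\alpha_lx_j|<\frac13$ on $\Omega$ for $l>m$. We derive a contradiction in three steps.

\smallskip
(i) \emph{From $J$ to $E$.} Call a sequence of functions \emph{negligible} if on each compact subset of $\Omega$ it is $O(e^{N(H-c)})$ for some $c>0$. This property is preserved by first order operators and by subexponential factors. We show by induction on $|\rho|$ that the $E_\rho$ are negligible, uniformly in $\rho$. This holds for $E_\emptyset=J$.

Let $E_\rho$ be negligible and $j$ an unmatched position. For the unmatched labels $l$ put $X_l=E_{\rho\cup\{(j,l)\}}$. By Proposition \ref{upper}, the functions $e^{-N\Phi}X_l$ are subexponential. They satisfy \eqref{exact} with $1-a_lx_j$ replaced by $1+\vartheta_j-a_lx_j$ and $E_\rho$ replaced by $e^{-N\Phi}E_\rho$. For $l>m$ this coefficient has modulus at least $\frac12$, so Lemma \ref{neumann}(2) shows that $X_l$ is negligible, uniformly in $l$. Since $\sum_lX_l=(n-|\rho|)E_\rho$, the sum $\sum_{l\le m}X_l$ is negligible. So are the functions $(L-a_l)X_l$, where $L=x_j^{-1}(1+N^{-1}\LL)$.

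Pass to a subsequence along which $N^{-1}\log|a_l-a_{l'}|$ converges in $[-\infty,0]$ for all $l,l'\le m$. Write $l\sim l'$ if the limit is negative; this is an equivalence relation. The function $X_{l'}$ arises from $X_l$ by interchanging $a_l$ and $a_{l'}$. If $l\sim l'$, then $X_l-X_{l'}$ is therefore negligible, by Cauchy's estimate in these two variables and Proposition \ref{upper}. Now fix $l_0$, and apply the product of the operators $L-a_{l'}$ with $l'\not\sim l_0$ to $\sum_{l\le m}X_l$. Up to negligible terms, the result is a positive integer multiple of $\prod_{l'\not\sim l_0}(a_{l_0}-a_{l'})\,X_{l_0}$. The reciprocal of the product is $e^{o(N)}$, so $X_{l_0}$ is negligible. This completes the induction.

\smallskip
(ii) \emph{Variation of the spectral parameter.} Let $c_1\ge\dots\ge c_m\ge0$ and $c_l=0$ for $l>m$. For $0\le t\le1$ put $\lambda_l(t)=e^{c_lt}\lambda(n)_l$ and $f_g=E(\lambda(t),gz)$, and let $V$ be the mean of $|f_g|^2$ over $g\in W$. As in \cite{dJ93}, equation \eqref{dunkl} in the variable $\lambda$ gives
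\begin{equation}\label{energy}
\frac{\dot V}2=\frac1{|W|}\sum_{g\in W}\Bigl(\re\langle\dot\lambda,gz\rangle\,|f_g|^2-\sum_{\beta\in R_+}\frac{k_\beta}2\re\frac{\langle\beta,\dot\lambda\rangle}{\langle\beta,\lambda\rangle}\,|f_g-f_{s_\beta g}|^2\Bigr).
\end{equation}
If $\langle\beta,\lambda\rangle=0$ for some $t>0$, then also $\langle\beta,\dot\lambda\rangle=0$, and the term is absent. For $l<l'$ we have
\begin{equation}\label{sign}
\re\frac{c_l\lambda_l\pm c_{l'}\lambda_{l'}}{\lambda_l\pm\lambda_{l'}}=\frac{c_l+c_{l'}}2+\frac{c_l-c_{l'}}2\cdot\frac{|\lambda_l|^2-|\lambda_{l'}|^2}{|\lambda_l\pm\lambda_{l'}|^2}\ge0.
\end{equation}
Hence $\dot V\le Cc_1NV$ for $c_1\le1$. Moreover $V(0)\le C\|E\|^2$ and $|J(\lambda(1),z)|^2\le V(1)$.

For $(\zeta,\xi,x)\in\C^m\times\C\times\C^r$ let $F_n(\zeta,\xi,x)$ be the Bessel function with normalized spectral parameter
$$(\zeta_1a(n)_1,\dots,\zeta_ma(n)_m,\ \xi a(n)_{m+1},\dots,\xi a(n)_n),$$
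and regard $H$ as a function of $(\zeta,\xi,x)$ in the same way. By (i) and the bound on $V$, we have $F_n=O(e^{N(H-c)})$ for $\xi=1$, for $x$ in a small ball, and for all real $\zeta_1>\dots>\zeta_m>1$ close to $1$. Fix such a vector $\zeta^0$. Since $F_n(\zeta,\xi,x)=F_n(\zeta/\xi,1,\xi x)$, the estimate holds for all real $(\zeta,\xi)$ near $(\zeta^0,1)$ and all $x$ in a smaller ball.

\smallskip
(iii) \emph{Continuation to positive data.} Call a matching \emph{admissible} at a point if $w_{jl}\in\Sigma$ for all its pairs. Say that $\sigma$ \emph{wins} if all terms of $h_\sigma$ are positive and $h_\rho<h_\sigma$ for every other admissible $\rho$. This is an open condition. Where it holds, $H$ is the real part of the holomorphic function $\Phi_\sigma=\sum_{(j,l)\in\sigma}\varphi(\theta_{jl})$, with $\re\theta_{jl}>0$.

The numbers $\zeta_l^0\alpha_l$ are distinct, so different admissible matchings give functions $\Phi_\sigma$ with different derivatives in $x$. Hence our ball contains a point $x^0$, with coordinates of distinct non-zero moduli, such that some $\sigma$ wins at $p^0=(\zeta^0,1,x^0)$. Its labels are at most $m$. Let $\mathcal C$ be the connected component of $p^0$ in the set where $\sigma$ wins. By Proposition \ref{upper}, step (ii) and Lemma \ref{small}, the functions $e^{-N\Phi_\sigma}F_n$ are exponentially small on compact subsets of $\mathcal C$.

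We claim that $\mathcal C$ contains a point with $\xi=0$ at which all $a_l=\zeta_l\alpha_l$ and all $x_j$ are non-negative. Renumber so that $\sigma=\{(1,1),\dots,(s,s)\}$ and $|x_1|>\dots>|x_s|$. First shrink $\xi$ and all unmatched $a_l$ and $x_j$ radially to zero. By Lemma \ref{szego}, no new matching becomes admissible and no $h_\rho$ increases, so $\sigma$ keeps winning. Next, move $a_1,\dots,a_s$ along the path of Lemma \ref{path}, applied with $r=s$. The terms of $h_\sigma$ increase. For each $\rho\ne\sigma$ with positions and labels at most $s$, Lemma \ref{path}(1) gives $\frac d{dt}(h_\rho-h_\sigma)\le-\delta$ almost everywhere. So $\sigma$ still wins.

The first two derivatives of $y\mapsto h(e^y)$ are $\theta$ and $Q(\theta)/Q'(\theta)$, and both tend to infinity with $y$. By Lemma \ref{path}(2), the gain in $h_\rho(|a|,|x|)$ from removing an inversion or adding a pair therefore tends to infinity with $t$. Together with Lemma \ref{path}(3), this shows that for large $t$,
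$$h_\sigma(a,x)>h_\rho(|a|,|x|)\quad\text{for all such }\rho\ne\sigma.$$
Now rotate each $a_l$ so that $a_lx_l$ moves along the shorter arc to the positive axis. Then rotate $a_l$ and $x_l$ in opposite directions until both are positive. By Lemma \ref{szego}, the terms of $h_\sigma$ do not decrease and $h_\rho(a,x)\le h_\rho(|a|,|x|)$ throughout. This proves the claim.

Let $(\zeta^*,0,x^*)$ be the point just found, and put $\zeta_l(n)=\zeta_l^*\alpha_l/a(n)_l$. Then $\zeta(n)\to\zeta^*$, and Lemma \ref{positive} gives $N^{-1}\log F_n(\zeta(n),0,x^*)\to H(\zeta^*,0,x^*)$. This contradicts the exponential smallness of $e^{-N\Phi_\sigma}F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The first formula in (1) is Proposition \ref{conv}. On compact subsets of $D^r$, the numbers $1-a(n)_lz_j$ are bounded away from zero for large $n$, and $\|E\|$ is subexponential. Applying Lemma \ref{neumann}(2) to \eqref{exact}, we obtain by induction on $|\sigma|$ that
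$$E_\sigma=J\prod_{(j,l)\in\sigma}(1-a(n)_lz_j)^{-1}+O(1/n).$$
The case $\sigma=\{(1,1),\dots,(r,r)\}$ is the second formula. Part (2) follows from Proposition \ref{lower}, as each subsequence has a further subsequence to which that proposition applies after reordering. Finally, by Lemma \ref{szego} the open set $\{H(\alpha,\cdot)>0\}$ is dense and of full measure in $\C^r\setminus D^r$. So (2) implies (3).
\end{proof}

For $k=\frac12,1,2$, the functions $J_{A_{n-1}}(i\lambda,\cdot)$ with $\lambda\in\C^n$ are the spherical functions of the motion groups of real, complex and quaternionic Hermitian matrices, see \cite[Lemma 2.1]{BR24}. The theorem decides when they converge on the whole group along a complex VK sequence.

\begin{corollary}\label{group}
Let $\lambda(n)/(kn)$ be a complex VK sequence. The functions $J_{A_{n-1}}(i\lambda(n),\cdot)$ converge locally uniformly on every $\R^r$ if and only if all zeros of $\chi$ are real.
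\end{corollary}

\begin{proof}
We have $J(i\lambda,x)=J(\lambda,ix)$. If all $\alpha_l$ are real, then $i\R\subset D$. Otherwise take $r=1$. Every ray in the open right half plane enters $\{h>0\}$, so $H(\alpha,ix_0)>0$ for some real $x_0$. Suppose that $J(\lambda(n),\cdot)$ is bounded on an imaginary segment around $ix_0$. Apply the two-constants theorem on a small disc centered at $ix_0$, on which $H$ is nearly constant. With Proposition \ref{upper}, it gives $N^{-1}\log|J|\le H-c$ near $ix_0$ for large $n$. This contradicts Theorem \ref{mainA}(2).
\end{proof}

\section{The type $B$ case}\label{typeB}

Recall that now $M=k_n'+k(n-1)+\frac12$ and $N/M\to\tau$. The sets $\Sigma$ and $D$ and the function $H$ are formed with this value of $\tau$. We put $\widehat D=\{z\in\C:z^2\in D\}$.

\begin{theorem}\label{mainB}
Let $k>0$, $k_n'\ge0$ and $r\in\mathbb N$, and assume that $N/M\to\tau$. Let $\lambda(n)\in\C^n$ be such that $a(n)=\lambda(n)^2/(4NM)$ is a complex VK sequence.
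\begin{enumerate}\itemsep=2pt
\item[\rm(1)] Locally uniformly for $z\in\widehat D^{\,r}$,
\begin{align*}
J_{B_n}(\lambda(n),z)&=\prod_{j=1}^r\chi_n(z_j^2)^{-k}+O(1/n),\\
E_{B_n}(\lambda(n),z)&=\prod_{j=1}^r\frac{1+\lambda(n)_jz_j/(2M)}{1-a(n)_jz_j^2}\,\chi_n(z_j^2)^{-k}+O(1/n).
\end{align*}
\item[\rm(2)] $N^{-1}\log|J_{B_n}(\lambda(n),z)|\to H(\alpha,z^2)$ in $L^1_{\rm loc}(\C^r)$.
\item[\rm(3)] No subsequence of the Bessel functions is bounded in a neighborhood of a point of $\C^r\setminus\widehat D^{\,r}$. The sequence is unbounded at almost every such point.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) By the log-concavity of the cosine, $\re\sqrt{Q(\theta)}\ge1$ for $\re\theta\ge0$. So for real $\lambda(n)$, the set $\widehat D$ contains the strip $|\re z|<\|\alpha\|_\infty^{-1/2}$ of \cite[Theorem 4.1]{BR24}. The inclusion is strict if $\alpha\ne0$, because $\Sigma_\tau$ has a corner of opening $\pi/2$ at $1$. If $N/M$ does not converge, the theorem applies to subsequences.

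(2) For the motion groups of $p_n\times n$ matrices one has $\tau=\lim n/p_n$. In the square case, $\Sigma_1=\{w^2:w\in\Sigma_0\}$. Thus the domain depends on the shape of the matrices, while the limit function does not.
\end{remarks}

We first replace the functions $E_\sigma$ by their components of fixed parity. For $\varepsilon\subset\{1,\dots,n\}$, take the component of $e_\pi$ which is odd in $z_j$ for $j\in\varepsilon$ and even in the other variables, and let $e_{\pi,\varepsilon}$ be this component multiplied by $\tau_n^{-|\varepsilon|/2}$. It has the same parity in $\lambda_{\pi(j)}$ as in $z_j$, and it vanishes on $\C^r$ unless $\varepsilon\subset\{1,\dots,r\}$. If $\varepsilon$ is a set of positions matched in $\sigma$, let $E_{\sigma,\varepsilon}$ be the mean of $e_{\pi,\varepsilon}$ over the $\pi$ extending $\sigma$. Then $E_{\emptyset,\emptyset}=J$. On $\C^r$ we put
$$\|E\|=\max_{\sigma,\varepsilon}|E_{\sigma,\varepsilon}|=\max_{\pi,\varepsilon}|e_{\pi,\varepsilon}|.$$
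We have $|E(g\lambda,z)|\le C\|E\|$ for $g\in W$. The squares $E_{\sigma,\varepsilon}^2$ are entire functions of $(a,x)$, so $\log\|E\|$ is plurisubharmonic in $(a,x)$.

Let $j$ and $l$ be unmatched in $\rho$, and put $\sigma=\rho\cup\{(j,l)\}$. The pair $(E_\rho,E_\sigma)$ of Section \ref{typeA} is now replaced by the triple
$$X_0=E_{\rho,\varepsilon},\qquad X_1=E_{\sigma,\varepsilon},\qquad X_2=E_{\sigma,\varepsilon\cup\{j\}}.$$
Put $y=\lambda_lz_j/(2\sqrt{NM})$, so that $y^2=w_{jl}$. The operator $T_j$ reverses the parity in $z_j$ and preserves the other parities. Hence the derivation of \eqref{exact} yields
\begin{equation}\label{exactB}
(1+N^{-1}\LL_1)X_1-yX_2=(1-|\rho|/n)X_0,\qquad(1+M^{-1}\LL_2)X_2-yX_1=0.
\end{equation}
Here $\LL_1=\frac12z_jT_j^{(r)}-k(r-1)+k\sum_is_{ij}$, with the same sum as in \eqref{exact}, and $\LL_2=\frac12z_jT_j^{(r)}-k(r-1)-\frac12$. The Dunkl operator $T_j^{(r)}$ is now that of type $B_r$, with multiplicity $k$ on $\pm e_i\pm e_j$ and $0$ on $\pm e_i$. Both operators are of first order in $z$ and independent of $l$, with differential part $x_j\partial_{x_j}$.

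\begin{lemma}\label{diagB}
Estimate \eqref{major} holds in type $B$. Lemma \ref{diag} holds with the following changes. If $0<\tau<1$, the set $Z$ also contains the critical value $-(1-\tau)^2/(4\tau)$ of $Q$. The functions $G_\sigma$ are defined locally and are continued along paths. They are indexed by \emph{marked} matchings, in which each pair carries one of the two roots $\theta_{jl}$ of $Q(\theta)=w_{jl}$. If $\tau=0$, these roots are taken with $\tau_n$ in place of $\tau$.
\end{lemma}

\begin{proof}
Let $f=e_{\pi,\varepsilon}$ and $l=\pi(j)$. The roots $e_j\pm e_i$ contribute to $\frac12z_jT_jf$ the term
$$k\,\frac{x_j(f-s_{ij}f)}{x_j-x_i}\qquad\text{or}\qquad k\,\frac{x_jf-z_iz_j\,s_{ij}f}{x_j-x_i},$$
according to whether $f$ has the same parity in $z_i$ and $z_j$ or not. The root $e_j$ contributes $k_n'f$ if $j\in\varepsilon$, and zero otherwise. Thus
\begin{equation}\label{systemB}
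\begin{aligned}
x_j\partial_{x_j}f+k\sum_{i\notin\varepsilon}(f-e_{\pi(i\,j),\varepsilon})&=Ny\,e_{\pi,\varepsilon\cup\{j\}}+\mathcal R&&(j\notin\varepsilon),\\
x_j\partial_{x_j}f+Mf&=My\,e_{\pi,\varepsilon\setminus\{j\}}+\mathcal R&&(j\in\varepsilon).
\end{aligned}
\end{equation}
If $\mu_p$ denotes the maximum of $|e_{\pi,\varepsilon}|$ over all $\pi$ and $|\varepsilon|=p$, then
$$|\mathcal R|\le C\Bigl(1+\sum_{i\ne j}\frac{|z_i|(|z_i|+|z_j|)}{|x_i-x_j|}\Bigr)\mu_{|\varepsilon|}.$$
The same equations hold for $a_l\partial_{a_l}$, with the roles of positions and labels interchanged. At regular points, $\mathcal R$ is $O(1)\mu_{|\varepsilon|}$ in the first case. In the second case it is $o(N)\mu_{|\varepsilon|}$, because $\sum_i|a_i|^{1/2}=o(n)$.

As the Taylor coefficients are non-negative, it suffices to prove \eqref{major} for $\lambda\ge0$ and a fixed $z$ with distinct positive entries. Then $x_j\partial_{x_j}f\ge0$, and the second equation gives $(M-C)\mu_p\le CM\mu_{p-1}$. Since $\mu_0\le n^rJ$, the estimate follows from Lemma \ref{positive}.

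Now average \eqref{systemB} as in the proof of Lemma \ref{diag}. For an unmatched position or label the mean of $|y|$ is $o(1)$, and the derivative is $o(N)\|E\|$. For $X=(X_0,X_1,X_2)^T$, both $x_j\partial_{x_j}X$ and $a_l\partial_{a_l}X$ equal
$$N\begin{pmatrix}0&0&0\\1&-1&y\\0&y/\tau_n&-1/\tau_n\end{pmatrix}X+o(N)\|E\|.$$
If $\tau>0$, we may replace $\tau_n$ by $\tau$. The eigenvalues are $0$ and the two roots $\theta^\pm$. For $y^2\notin Z$ we choose a matrix $S(y)$ of left eigenvectors, with first row $(1,0,0)$ and locally holomorphic in $y$. If $0<\tau<1$, this is possible because the eigenvalues are distinct. If $\tau=1$, the other rows are $(1/\theta^\pm,1,\pm1)$, with $\theta^\pm=\pm y-1$. If $\tau=0$, then
\begin{equation}\label{stiff}
\theta^+=y^2-1+o(1),\qquad\theta^-=-1/\tau_n+O(1),
\end{equation}
and we take the rows $(1/\theta^+,1,-\tau_nu)$ and $(u/\theta^-,u,1)$, where $u=-y/(1+\tau_n\theta^+)$. In all cases $S$, $S^{-1}$ and $S'$ are locally bounded, uniformly in $n$.

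Given a matching $\sigma$, the functions $E_{\rho,\varepsilon}$ with $\rho\subset\sigma$ form a tensor with one index $0,1,2$ for each pair of $\sigma$. Apply $S(y)$ in each index. The entries of the result are the required functions $G$. An index $0$ again means that the pair is absent, since $S$ and $S^{-1}$ have first row $(1,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
We go through the three propositions of Section \ref{typeA}.

\smallskip
\emph{Proposition \ref{upper}.} The proof applies with marked matchings and Lemma \ref{diagB}. The set $Z$ is real, so the cube $K$ is again regular. The sum of the two roots is at most $-2$. Step (i) therefore selects for each pair of $\sigma$ the unique root with positive real part, and in step (ii) the inclusion $\rho\supset\sigma$ is understood to preserve these marks. For $\tau>0$, Lemma \ref{path}(1) covers all other choices. For $\tau=0$ it covers the roots $\theta^+$, by \eqref{stiff}. If a moving label carries the root $\theta^-$, then the real part of the rate tends to $-\infty$ uniformly on $[0,T]$, because $\re(\dot a_l/a_l)>0$. So the differential inequalities for $g$ and $g_1$ remain valid.

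\smallskip
\emph{Proposition \ref{conv}} was proved for general $M$, and it gives the first formula in (1). Lemma \ref{neumann}(2), applied to the system \eqref{exactB} for $(X_1,X_2)$, gives inductively
$$X_1=\frac{X_0}{1-y^2}+O(1/n),\qquad X_2=\frac{yX_0}{1-y^2}+O(1/n)$$
on $\widehat D^{\,r}$. The second formula follows, since $E=\sum_\varepsilon\tau_n^{|\varepsilon|/2}E_{\sigma,\varepsilon}$ for $\sigma=\{(1,1),\dots,(r,r)\}$, and $\sqrt{\tau_n}\,y=\lambda_lz_j/(2M)$.

\smallskip
\emph{Proposition \ref{lower}.} We take $O$ in the variable $z$, and $W_r$ is the hyperoctahedral group. In step (i) we use \eqref{exactB}. After conjugation with $e^{N\Phi}$, the leading matrix of this system has determinant $(1+\vartheta_j)(1+\tau_n\vartheta_j)-a_lx_j$, of modulus at least $\frac12$ for $l>m$. So $X_1$ and $X_2$ are negligible for these labels. For $l\le m$, the argument with the relation $\sim$ applies to the even members $X_1$, with
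$$L=z_j^{-1}(1+M^{-1}\LL_2)\,z_j^{-1}(1+N^{-1}\LL_1).$$
Then $X_2$ is negligible by the first equation of \eqref{exactB}, as $y$ is bounded away from zero.

In step (ii), the roots $e_l\pm e_{l'}$ contribute non-positive terms to \eqref{energy}, by \eqref{sign}. Let $\Delta_l\le4V$ be the mean of $|f_g-f_{s_{e_l}g}|^2$. Pairing $g$ with $s_{e_l}g$ in the first term of \eqref{energy}, and using $k_n'\ge M-N-1$, we get
\begin{align*}
\frac{\dot V}2&\le\sum_{l\le m}c_l\Bigl(|\lambda_l|\,\|z\|_\infty\sqrt{V\Delta_l}-\frac{k_n'}2\Delta_l\Bigr)\\
&\le\sum_{l\le m}c_l\Bigl(\frac{|\lambda_l|^2\|z\|_\infty^2}{2M}+2N+2\Bigr)V\le Cc_1NV.
\end{align*}
The rest of step (ii) and all of step (iii) are unchanged. This proves (2), and (3) follows as in type $A$.
\end{proof}

\end{document}
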